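\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qs}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BO}{\mathcal{BO}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Deforming bi-orderings on surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We show that the space of bi-orderings of a closed hyperbolic surface group is a Cantor set. The same holds for every countable bi-orderable group obtained by attaching a one-holed torus to another group. For orientable surfaces, and for free groups of rank at least three, we also show that a generic bi-ordering is preserved only by inner automorphisms.

\vspace{0.2cm}

\noindent{\bf Keywords:} Bi-orderings, surface groups, actions on the line, outer automorphisms.

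\vspace{0.2cm}

\noindent{\bf AMS Mathematics Subject Classification:} 06F15, 20F60, 20F34, 37E05.

\section*{Introduction}

The bi-invariant total orders on a countable group $\Gamma$ form a compact, metrizable, totally disconnected space $\BO(\Gamma)$ \cite{sikora}. When non-empty, this space is a Cantor set unless some bi-ordering is determined by finitely many inequalities. Such isolated bi-orderings occur in large groups: Navas and Rivas \cite{NR} found exactly eight on Thompson's group $\mathrm{F}$. Their work was motivated by the corresponding problem for free groups, and they suggested studying the action of $Out(F_n)$ on $\BO(F_n)$.

Dovhyi and Muliarchyk \cite{DM} have since proved that $\BO(F_2)$ has no isolated point, and Muliarchyk \cite{mul} extended this to free products. Both results concern groups that split freely, so that one factor can be perturbed without regard to the other. Closed surface groups are the basic test case in which a relation stands in the way. Their {\em left}-orderings were shown to form a Cantor set by Alonso, Brum and Rivas \cite{ABR}. As far as we know, the problem for their bi-orderings has remained open.

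In this article we solve it, as part of a more general statement. Write $[f,g]=fgf^{-1}g^{-1}$. We say that $\Gamma$ {\em has a handle} if
$$\Gamma = B *_{\langle h\rangle} A,$$
where $A$ is free on two generators $f,g$, and $[f,g]$ is identified with an element $h\in B$ of infinite order. Nothing else is required of $B$.

\vspace{0.4cm}

\noindent{\bf Theorem A.} {\em If a countable bi-orderable group has a handle, then its space of bi-orderings is a Cantor set.}

\vspace{0.4cm}

The fundamental group of a closed surface of negative Euler characteristic, orientable or not, has a handle and is bi-orderable \cite{RW}. Hence we obtain the following.

\vspace{0.4cm}

\noindent{\bf Corollary.} {\em The fundamental group of a closed hyperbolic surface has no isolated bi-ordering.}

\vspace{0.4cm}

Theorem A also applies to any countable bi-orderable group that splits as a graph of groups in which one vertex is an orientable surface of positive genus, attached along its boundary. Taking $B=\langle h\rangle * F_{n-2}$ recovers the known case of $F_n$.

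For free groups and surface groups we prove more: finitely many inequalities can never force a bi-ordering to see the whole group.

\vspace{0.4cm}

\noindent{\bf Theorem B.} {\em Let $\Gamma$ be $F_n$ with $n\geq 2$, or a closed hyperbolic surface group. Let $S\subset\Gamma$ be a finite set that is positive for some bi-ordering. Then there are a non-trivial normal subgroup $K$ and a bi-ordering on $\Gamma/K$ for which the image of $S$ is positive.}

\vspace{0.4cm}

This gives access to the action of outer automorphisms. Koberda \cite{koberda} proved that $Aut(\Gamma)$ acts faithfully on the space of left-orderings of these groups in the free and orientable cases. On bi-orderings, faithfulness is more delicate. An automorphism acting trivially on the abelianization preserves every bi-ordering built from the lower central series, and an index-two subgroup of $Out(\mathrm{F})$ acts trivially on $\BO(\mathrm{F})$ \cite{NR}.

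\vspace{0.4cm}

\noindent{\bf Theorem C.} {\em Let $\Gamma$ be $F_n$ with $n\geq 3$, or the fundamental group of a closed orientable surface of genus at least two. Then the fixed set in $\BO(\Gamma)$ of each non-trivial element of $Out(\Gamma)$ is nowhere dense. In particular, $Out(\Gamma)$ acts faithfully on $\BO(\Gamma)$, and freely on a dense $G_\delta$ subset.}

\vspace{0.4cm}

The proofs use an action on the line in which the sign of an element is read at the last point of its support, as for the standard bi-orderings on $\mathrm{F}$. Perturbing such an action far from that point is the strategy of \cite{DM,mul}, which follows the one used for left-orderings in \cite{rivas}. Restoring the commutator relation by means of a conjugacy is an idea from \cite{ABR}.

The difficulty is to combine the two. A perturbed action always yields left-orderings, but its elements may oscillate near the end of their supports, and then it yields no bi-ordering. We overcome this by labeling each point of the graph of a homeomorphism with an element of a bi-ordered free product. The resulting bi-ordered group is closed under infinite gluings, provided the pieces accumulate only to the left. Choosing the generators of the handle suitably, we then solve the commutator relation by a gluing of exactly this kind.

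The method needs the handle. It does not treat arbitrary limit groups or arbitrary cyclic splittings (see Question \ref{final}).

\section{Some background}

\subsection{On convex subgroups}
\label{convex}

We refer to \cite{GOD} for the facts recalled here. The convex subgroups of a bi-ordered group $(\Gamma,\preceq)$ are totally ordered by inclusion, and conjugation permutes them. For $u\neq id$, let $\Gamma_u$ be the largest convex subgroup not containing $u$, and $\Gamma^u$ the smallest one containing $u$. The quotient $\Gamma^u/\Gamma_u$ is order isomorphic to a subgroup of $(\R,+)$. Its order-preserving automorphisms are multiplications by positive numbers, so they commute with each other.

Let $K$ be a normal subgroup of $\Gamma$. A bi-ordering on $\Gamma/K$ and a $\Gamma$-invariant bi-ordering on $K$ combine lexicographically into a bi-ordering on $\Gamma$, for which $K$ is convex. In particular, reversing a bi-ordering on a normal convex subgroup gives another bi-ordering.

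For a finite non-empty set $S\subset\Gamma$, let $\mathcal{U}_S$ be the set of bi-orderings for which all elements of $S$ are positive. These sets form a basis of $\BO(\Gamma)$. Fix $\preceq$ in $\mathcal{U}_S$, and let $b$ be the smallest element of $S$. The subgroup
$$K=\bigcap_{\gamma\in\Gamma}\gamma\,\Gamma_b\,\gamma^{-1}$$
is normal, convex and disjoint from $S$. If it is non-trivial, then reversing $\preceq$ on $K$ gives a second point of $\mathcal{U}_S$, and the conclusion of Theorem B holds for $S$. For Theorems A and B we may therefore assume that
$$\bigcap_{\gamma\in\Gamma}\gamma\,\Gamma_b\,\gamma^{-1}=\{id\}. \eqno{(*)}$$

\subsection{On groups with a handle}

\begin{lem}
\label{nobottom}
{\em If a bi-ordered group $\Gamma$ has a handle, then $\Gamma_u\neq\{id\}$ for every $u\neq id$.}
\end{lem}

\noindent{\bf Proof.} Otherwise $\Gamma^u$ is the smallest non-trivial convex subgroup. It is then normal and embeds in $\R$, so $[A,A]$ centralizes it. In the Bass--Serre tree of $B*_{\langle h\rangle}A$ the edge stabilizers are cyclic. Hence the non-cyclic group $[A,A]$ fixes exactly one vertex, whose stabilizer is $A$. The centralizer of $[A,A]$ thus lies in the free group $A$, and so it is trivial. This is a contradiction. $\hfill\square$

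\vspace{0.3cm}

We will need some freedom in the choice of $f$ and $g$. Each of the pairs
$$(f,g),\qquad (f,g^{-1}),\qquad (g,f),\qquad (g,f^{-1})$$
is a basis of $A$ whose commutator has the form $ah^{\pm1}a^{-1}$ with $a\in A$. Replacing $B$ by $aBa^{-1}$, we see that each pair also presents a handle. So any of the four elements $f^{\pm1},g^{\pm1}$ may play the role of $g$.

\section{Bi-orderings and labeled homeomorphisms}

Throughout Sections 2 and 3, $\Gamma$ is a countable group with a handle, and $\preceq$, $S$ and $b$ are as in \S\ref{convex} and satisfy $(*)$. All homeomorphisms of $\R$ are increasing.

\subsection{An action on the line}

\begin{prop}
\label{model}
{\em There are an action of $\Gamma$ on $\R$ and a map $\ell\colon\Gamma\setminus\{id\}\to\R$ with the following properties.

\vspace{0.1cm}

\noindent{\em (i)} One has $\ell(u)<\ell(v)$ if and only if $u\in\Gamma_v$. Moreover, $\ell(\gamma u\gamma^{-1})=\gamma(\ell(u))$.

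\noindent{\em (ii)} Each $u\neq id$ fixes all points of $[\ell(u),\infty)$ and moves points arbitrarily close to $-\infty$.

\noindent{\em (iii)} The orbit of $x:=\ell(b)$ is unbounded from below.}
\end{prop}

\noindent{\bf Proof.} Let $\mathcal{J}$ be the countable chain formed by the subgroups $\Gamma_u$. By Lemma \ref{nobottom}, it has no least element. Choose a representative $C_i$ of each conjugacy class in $\mathcal{J}$, and let $\Omega$ be the disjoint union of the coset spaces $\Gamma/C_i$.

Order the points of $\Omega$ first by inclusion of their stabilizers. Two distinct points $\gamma C_i$, $\gamma'C_i$ with the same stabilizer are ordered as $\gamma$ and $\gamma'$ are; this is well defined because $C_i$ is convex. The resulting order is $\Gamma$-invariant. Add to $\Omega$ a greatest point, fixed by $\Gamma$.

The lexicographic product $\Omega\times\Q$ is a countable dense order without endpoints, so we may identify it with $\Q$. The action of $\Gamma$ on the first factor extends to an action on $\R$. For $C\in\mathcal{J}$, the rational points with stabilizer $C$ form a non-trivial bounded interval of $\Q$. These intervals are ordered like $\mathcal{J}$, and they tend to $-\infty$ as $C$ decreases. Let $\ell(u)$ be the supremum of the interval associated with $\Gamma_u$.

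Property (i) is clear. The element $u$ belongs to every $C\supsetneq\Gamma_u$ and to no $C\subseteq\Gamma_u$, which gives (ii). By $(*)$, for each $u\neq id$ there is a conjugate $b'$ of $b$ with $u\notin\Gamma_{b'}$, that is, with $\ell(b')\leq\ell(u)$. Since $\ell$ is unbounded from below, (iii) follows. $\hfill\square$

\vspace{0.3cm}

For $y\in\R$, set
$$N_y=\{id\}\cup\{u\neq id:\ \ell(u)<y\}.$$
This is a convex subgroup of $\Gamma$, and $\gamma N_y\gamma^{-1}=N_{\gamma(y)}$. By (ii), it is contained in $Stab(y)$. Hence $Q_y=Stab(y)/N_y$ is a group, and it inherits a bi-ordering from $\preceq$.

\subsection{Labels}

Choose a point $\bar y$ in the orbit of each $y\in\R$, depending only on that orbit, and choose $\sigma_y\in\Gamma$ with $\sigma_y(\bar y)=y$. Call a {\em perturbation} a pair $T=(t,\beta)$, where $\beta\in\R$ and $t$ is a homeomorphism of $\R$ equal to the identity on $[\beta,\infty)$.

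Let $\Lambda_0$ be the free product of the groups $Q_{\bar y}$, one for each orbit, and of the free group on letters $e_y$, $y\in\R$. Let $\Lambda$ be the free product of $\Lambda_0$ and of the free group on letters $\tau_{T,y}$, where $T$ is a perturbation and $y\in\R$. By Vinogradov's theorem \cite{vino}, a free product of bi-ordered groups has a bi-ordering extending those of the factors. We fix a bi-ordering on $\Lambda$ extending those of the groups $Q_{\bar y}$.

A {\em labeled homeomorphism} is a permutation of $\R\times\Lambda$ of the form
$$\Phi(y,w)=\big(\varphi(y),\,\lambda(y)\,w\big),$$
where $\varphi$ is a homeomorphism of $\R$ and $\lambda\colon\R\to\Lambda$ is any map. We call $\varphi$ the {\em underlying homeomorphism} and $\lambda(y)$ the {\em label} at $y$. Labeled homeomorphisms form a group. Two of them {\em agree at} $y$ if they coincide on $\{y\}\times\Lambda$, and $\Phi$ is {\em trivial at} $y$ if it agrees there with the identity.

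To $\gamma\in\Gamma$ we associate the labeled homeomorphism $\hat\gamma$ with underlying homeomorphism $\gamma$ and labels
$$\lambda_\gamma(y)=e_{\gamma(y)}\,\big[\sigma_{\gamma(y)}^{-1}\,\gamma\,\sigma_y\big]\,e_y^{-1}\in\Lambda_0,$$
where the brackets denote the class in $Q_{\bar y}$. The map $\gamma\mapsto\hat\gamma$ is a homomorphism, and
\begin{equation}
\label{triv}
\lambda_\gamma(y)=1\iff\gamma\in N_y\iff\hat\gamma\mbox{ is trivial on a neighborhood of }y.
\end{equation}
To a perturbation $T=(t,\beta)$ we associate $\hat T$. Its underlying homeomorphism is $t$, and its label at $y$ is $\tau_{T,y}$ for $y\leq\beta$ and $1$ for $y>\beta$. Let $\mathcal{G}$ be the group generated by all the $\hat\gamma$ and all the $\hat T$.

\begin{lem}
\label{open}
{\em If $\Phi\in\mathcal{G}$ is trivial at $y$, then it is trivial on a neighborhood of $y$.}
\end{lem}

\noindent{\bf Proof.} Write
$$\Phi=\hat\gamma_n\,\hat T_n^{\varepsilon_n}\cdots\hat\gamma_1\,\hat T_1^{\varepsilon_1}\,\hat\gamma_0,\qquad\varepsilon_i=\pm1.$$
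We argue by induction on $n$. The case $n=0$ is (\ref{triv}). For $n\geq1$, follow the trajectory of $y$ under the successive factors.

Suppose some $\hat T_i^{\varepsilon_i}$, with $T_i=(t_i,\beta_i)$, is applied at a point larger than $\beta_i$. This factor is trivial near that point. Deleting it gives a shorter word that agrees with $\Phi$ near $y$, and the induction hypothesis applies.

Otherwise, the label of $\Phi$ at $y$ is
$$w_n\,\tau_n^{\varepsilon_n}\cdots w_1\,\tau_1^{\varepsilon_1}\,w_0,$$
where $w_i\in\Lambda_0$ is a label of $\hat\gamma_i$ and $\tau_i$ is a letter of the form $\tau_{T_i,z}$. This product is trivial. By the normal form in a free product, there is $1\leq i<n$ with $w_i=1$, $\tau_{i+1}=\tau_i$ and $\varepsilon_{i+1}=-\varepsilon_i$. Then $T_{i+1}=T_i$. By (\ref{triv}), $\hat\gamma_i$ is trivial near the point at which it is applied. We may therefore delete $\hat T_{i+1}^{\varepsilon_{i+1}}\hat\gamma_i\hat T_i^{\varepsilon_i}$ without changing $\Phi$ near $y$, and we conclude by induction. $\hfill\square$

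\subsection{A bi-ordered group closed under gluing}

Let $\W$ be the set of labeled homeomorphisms $\Phi$ such that:

\vspace{0.1cm}

\noindent -- $\Phi$ is trivial on some half-line $[r,\infty)$,

\noindent -- for each $y\in\R$, $\Phi$ agrees with an element of $\mathcal{G}$ on some interval $(y-\varepsilon,y]$.

\vspace{0.1cm}

\noindent Increasing homeomorphisms send left neighborhoods to left neighborhoods, so $\W$ is a group. It contains $\mathcal{G}$.

For a non-trivial $\Phi\in\W$, let $L(\Phi)$ be the supremum of the points at which $\Phi$ is not trivial. By continuity, the underlying homeomorphism fixes $L(\Phi)$. If the label at $L(\Phi)$ were trivial, then Lemma \ref{open} would make $\Phi$ trivial on a left neighborhood of $L(\Phi)$, against the definition. So this label is non-trivial. We call it the {\em leading label}, and we declare $\Phi$ positive if its leading label is positive in $\Lambda$.

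\begin{prop}
\label{order}
{\em This defines a bi-ordering on $\W$, with the following properties.

\vspace{0.1cm}

\noindent{\em (i)} If $\Psi\in\W$ has underlying homeomorphism $\psi$, then $L(\Psi\Phi\Psi^{-1})=\psi(L(\Phi))$.

\noindent{\em (ii)} If $\Phi'$ is positive and $L(\Phi)<L(\Phi')$, then $\Phi\prec\Phi'$.

\noindent{\em (iii)} For $u\in\Gamma\setminus\{id\}$ one has $L(\hat u)=\ell(u)$, and $\hat u$ has the same sign as $u$.}
\end{prop}

\noindent{\bf Proof.} Inversion preserves $L$ and inverts the leading label. If $L(\Phi)<L(\Phi')$, then $\Phi\Phi'$ and $\Phi'\Phi$ agree with $\Phi'$ on $[L(\Phi'),\infty)$, so they have its sign. If $L(\Phi)=L(\Phi')$ and both elements are positive, the leading label of the product is the product of the leading labels, which is positive. Conjugation by $\Psi$ transports $L(\Phi)$ by $\psi$ and conjugates the leading label. Thus the positive elements form the cone of a bi-ordering satisfying (i) and (ii).

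By (\ref{triv}), $\hat u$ is non-trivial exactly on $(-\infty,\ell(u)]$. Its label at $y=\ell(u)$ is conjugate in $\Lambda$ to the class of $\sigma_y^{-1}u\sigma_y$, which has the sign of $u$. This proves (iii). $\hfill\square$

\vspace{0.3cm}

Any homomorphism $\phi\colon\Gamma\to\W$ now gives a bi-ordering $\preceq_\phi$ on $\Gamma$: we order $\Gamma/\ker\phi$ as a subgroup of $\W$, and we use $\preceq$ on $\ker\phi$.

\section{Deforming along a handle}

\subsection{Solving the commutator relation}
\label{solve}

By Proposition \ref{model}(ii), there are points $q$ arbitrarily close to $-\infty$ that are moved by $f$. For each of them, the lowest of the four points $f^{\pm1}(q),g^{\pm1}(q)$ is smaller than $q$. Along a sequence of such points tending to $-\infty$, the lowest one is given by the same generator. Changing the basis of the handle as in \S1.2, we may thus assume that there are arbitrarily low points $q$ satisfying
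\begin{equation}
\label{dom}
g(q)<q,\qquad g(q)\leq f(q),\qquad g(q)\leq f^{-1}(q).
\end{equation}

Fix a generating set $\mathcal{C}$ of $B$, and write each element of $S$ as a word in $\mathcal{A}=\mathcal{C}\cup\{f,g\}$. Fix $q$ satisfying (\ref{dom}) and lying below all the finitely many points visited by $x$ under these words, $x$ included. Call a homomorphism $\phi\colon\Gamma\to\W$ a {\em deformation} if $\phi(a)$ agrees with $\hat a$ on $(q,\infty)$ for every $a\in\mathcal{A}$.

\begin{lem}
\label{deform}
{\em Let $\phi$ be a deformation. Then $\phi(S)$ is positive, so $\preceq_\phi$ belongs to $\mathcal{U}_S$, and $L(\phi(b))=x$. Moreover, the orbit of $x$ under the action underlying $\phi$ meets $(-\infty,q]$.}
\end{lem}

\noindent{\bf Proof.} For $s\in S$ and $y\geq x$, the trajectory of $y$ under the chosen word for $s$ stays in $(q,\infty)$. Hence $\phi(s)$ agrees with $\hat s$ on $[x,\infty)$. Since $\ell(s)\geq x$, the first assertions follow from Proposition \ref{order}(iii).

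Suppose the new orbit of $x$ were contained in $(q,\infty)$. On it, every generator would act as in the original action. The orbit would then be invariant under the original action, against Proposition \ref{model}(iii). $\hfill\square$

\vspace{0.3cm}

Set $\beta=\min\{q,f(q)\}$. The purpose of (\ref{dom}) is to ensure that
\begin{equation}
\label{free}
g(y)<y\ \mbox{ on }[\beta,q],\qquad\qquad hg(y)<y\ \mbox{ on }[\beta,f(q)].
\end{equation}
Indeed, $g$ moves every point of $[g(q),q]$ to the left. By (\ref{dom}), this interval contains both $[\beta,q]$ and $f^{-1}([\beta,f(q)])$. It remains to recall that $hg=fgf^{-1}$.

Let $\psi\colon B\to\W$ be a homomorphism such that:

\vspace{0.1cm}

\noindent -- $\psi(c)$ agrees with $\hat c$ on $(q,\infty)$ for all $c\in\mathcal{C}$,

\noindent -- $\psi(h)$ agrees with $\hat h$ on $[g(\beta),\infty)$.

\vspace{0.1cm}

\noindent For instance, one may take $\psi(c)=\hat c$ for all $c\in B$. Let $h_*$ be the homeomorphism underlying $\psi(h)$, and let $m=\min\{id,h_*^{-1}\}$, which is again a homeomorphism. Call a homeomorphism $g_*$ {\em admissible} if
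$$g_*=g\ \mbox{ on }[\beta,\infty),\qquad\qquad g_*<m\ \mbox{ on }(-\infty,\beta].$$
By (\ref{free}) we have $g(\beta)<m(\beta)$. Hence admissible maps exist: extend $m^{-1}g$ to the left of $\beta$ by a map whose graph stays below the diagonal, and compose with $m$.

\begin{prop}
\label{extend}
{\em For each admissible $g_*$, the homomorphism $\psi$ extends to a deformation $\phi$ such that $g_*$ underlies $\phi(g)$. Moreover, $g_*(y)<y$ for all $y\leq q$.}
\end{prop}

\noindent{\bf Proof.} Consider the perturbation $T=(g^{-1}g_*,\beta)$, and set
$$\Phi_g=\hat g\,\hat T,\qquad\qquad\Theta=\psi(h)\,\Phi_g.$$
The homeomorphisms underlying these elements are $g_*$ and $k=h_*g_*$. On $(\beta,\infty)$, the element $\Phi_g$ agrees with $\hat g$, and $\Theta$ agrees with $\hat h\hat g$.

By (\ref{free}) and admissibility, $g_*$ moves every point of $(-\infty,q]$ to the left, and $k$ does the same on $(-\infty,f(q)]$. Therefore both sequences
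$$q_n=g_*^n(q),\qquad r_n=k^n(f(q))\qquad(n\geq0)$$
decrease to $-\infty$. Notice that $f(q_0)=r_0$ and $f(q_1)=fg(q)=hg(f(q))=r_1$.

Define $\Phi_f$ to agree with $\hat f$ on $(q,\infty)$, and with
\begin{equation}
\label{pieces}
\Theta^n\,\hat f\,\Phi_g^{-n}\quad\mbox{ on }(q_{n+1},q_n],\qquad n\geq0.
\end{equation}
The $n$-th piece sends $(q_{n+1},q_n]$ onto $(r_{n+1},r_n]$, so $\Phi_f$ is a labeled homeomorphism. Every point has a left neighborhood contained in a single piece, so $\Phi_f\in\W$. Observe that $\Phi_f$ agrees with $\hat f$ on all of $(q_1,\infty)$.

We claim that $\Phi_f\Phi_g=\Theta\,\Phi_f$. On $(q_{n+1},q_n]$, both sides agree with $\Theta^{n+1}\hat f\,\Phi_g^{-n}$. At a point $y>q$ we have $y>\beta$, $g(y)>q_1$ and $f(y)>\beta$. Hence the left side agrees at $y$ with $\hat f\hat g$, and the right side with $\hat h\hat g\hat f$. These are equal because $fg=hgf$ in $\Gamma$.

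Thus $[\Phi_f,\Phi_g]=\psi(h)$. Setting $\phi(f)=\Phi_f$ and $\phi(g)=\Phi_g$ gives the desired extension. $\hfill\square$

\subsection{No bi-ordering is isolated}

To prove Theorem A, we must find two distinct points in $\mathcal{U}_S$. Take $\psi(c)=\hat c$ for all $c\in B$, so that $h_*=h$. For an admissible $g_*$, denote by $\rho_{g_*}$ the action on $\R$ underlying the deformation of Proposition \ref{extend}.

Fix one admissible map $g_0$. By Lemma \ref{deform}, there is $\gamma_0\in\Gamma$ such that $z_0=\rho_{g_0}(\gamma_0)(x)\leq q$.

\vspace{0.3cm}

\noindent{\bf Claim 1.} There are $\gamma\in\Gamma$ and $z<\beta_0\leq\beta$ such that $\rho_{g_*}(\gamma)(x)=z$ for every admissible $g_*$ that coincides with $g_0$ on $[\beta_0,\infty)$.

\vspace{0.1cm}

By (\ref{pieces}), the restriction of $\rho_{g_*}(f)$ to $(q_{n+1},\infty)$ depends only on the restriction of $g_*$ to $[\min\{q_n,r_n\},\infty)$. A word representing $\gamma_0$ evaluates the generators at only finitely many points of the trajectory of $x$. So, for $\beta_0\leq\min\{\beta,z_0\}$ low enough, $\rho_{g_*}(\gamma_0)(x)=z_0$ whenever $g_*=g_0$ on $[\beta_0,\infty)$.

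Let $j$ be the least positive integer with $g_0^j(z_0)<\beta_0$. The earlier iterates lie in $[\beta_0,\infty)$, where $g_*=g_0$. Hence we may take $z=g_0^j(z_0)$ and $\gamma=g^j\gamma_0$.

\vspace{0.3cm}

\noindent{\bf Claim 2.} There are $\gamma_1,\gamma_2\in\Gamma$ such that each of the inequalities
$$\rho_{g_*}(\gamma_1)(x)>\rho_{g_*}(\gamma_2)(x),\qquad\rho_{g_*}(\gamma_1)(x)<\rho_{g_*}(\gamma_2)(x)$$
holds for some admissible $g_*$.

\vspace{0.1cm}

The element $h$ moves points arbitrarily close to $-\infty$. So we may choose $p$ and $\varepsilon=\pm1$ with
$$p<\min\{g_0(\beta_0),m(z)\},\qquad p':=h^{\varepsilon}(p)<p,$$
and then $r$ and $\eta=\pm1$ with
$$r<m(p'),\qquad r':=h^{\eta}(r)<r.$$
Let $v<r$ be arbitrary. The points $\beta_0>z>p>p'$ are in the same order as the values $g_0(\beta_0)>p>r>v$, and each value is smaller than the image under $m$ of the corresponding point. Interpolating $m^{-1}g_*$ linearly, we obtain an admissible $g_*$ that equals $g_0$ on $[\beta_0,\infty)$ and satisfies
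$$g_*(z)=p,\qquad g_*(p)=r,\qquad g_*(p')=v.$$
Set $\gamma_1=g\,h^{\varepsilon}g\,\gamma$ and $\gamma_2=h^{\eta}g^2\gamma$. By Claim 1,
$$\rho_{g_*}(\gamma_1)(x)=v,\qquad\rho_{g_*}(\gamma_2)(x)=r'.$$
Since $v$ may be taken on either side of $r'$, the claim follows.

\vspace{0.3cm}

Now let $b_i=\gamma_i\,b\,\gamma_i^{-1}$ for $i=1,2$. By Lemma \ref{deform} and Proposition \ref{order}(i), the element $\phi(b_i)$ is positive and $L(\phi(b_i))=\rho_{g_*}(\gamma_i)(x)$. By Proposition \ref{order}(ii), the two choices in Claim 2 give one bi-ordering with $b_1\succ b_2$ and another with $b_1\prec b_2$. Both lie in $\mathcal{U}_S$.

Together with \S\ref{convex}, this shows that $\BO(\Gamma)$ has no isolated point. Being non-empty, compact, metrizable and totally disconnected, it is a Cantor set. This proves Theorem A.

\section{Free groups and surface groups}

\subsection{Passing to a proper quotient}

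We prove Theorem B. By \S\ref{convex} we may assume $(*)$, and we keep the notation of \S\ref{solve}. Here $B$ can be taken to be a finitely generated free group, and we let $\mathcal{C}$ be a basis of it.

Fix $\beta_1<q$. For each $c\in\mathcal{C}$, choose a homeomorphism $c_*$ equal to $c$ on $[\beta_1,\infty)$ and to the identity on some half-line $(-\infty,\beta_2]$, where $\beta_2<\beta_1$. Let $T_c=(c^{-1}c_*,\beta_1)$. Define $\psi(c)\in\W$ to agree with $\hat c\,\hat T_c$ on $(\beta_2,\infty)$ and to be trivial on $(-\infty,\beta_2]$. If $\beta_1$ is low enough, then $\psi(h)$ agrees with $\hat h$ on $[g(\beta),\infty)$. So Proposition \ref{extend} extends $\psi$ to a deformation $\phi$. By Lemma \ref{deform}, $\phi(S)$ is positive. It remains to show that $K=\ker\phi$ is non-trivial.

The elements of $\W$ that are trivial near $-\infty$ form a normal subgroup, which contains $\phi(B)$. The quotient of $\Gamma$ by the normal closure of $B$ is generated by $f$ and $g$, which commute there. Hence $\phi(u)$ is trivial near $-\infty$ for every $u\in[\Gamma,\Gamma]$.

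By Lemma \ref{deform}, some conjugate $b'$ of $b$ satisfies $y:=L(\phi(b'))\leq q$. Since $g_*(y)<y$, the commutator $u=[b',g]$ also satisfies $L(\phi(u))=y$. For $u_n=g^nug^{-n}$ we get
$$L(\phi(u_n))=g_*^n(y)\longrightarrow-\infty.$$
Thus, for large $n$, the permutations $\phi(u)$ and $\phi(u_n)$ are distinct and have disjoint supports. In particular they commute.

If $\phi$ were injective, $u$ and $u_n$ would commute. Maximal Abelian subgroups of $\Gamma$ are malnormal, so $g^n$ would commute with $u$. This gives $u_n=u$, a contradiction. Theorem B is proved.

\subsection{The action of outer automorphisms}

We now prove Theorem C. Denote by $\Gamma_{(i)}$ the terms of the lower central series. We will use the following known facts about the groups in that theorem.

\vspace{0.1cm}

\noindent -- The quotients $\Gamma/\Gamma_{(i)}$ are torsion-free, hence bi-orderable, and $\bigcap_i\Gamma_{(i)}=\{id\}$ \cite{baumslag,labute,LS}.

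\noindent -- Two elements that are conjugate in every nilpotent quotient are conjugate \cite{LS,paris}.

\noindent -- An automorphism that preserves every conjugacy class is inner \cite{grossman}.

\vspace{0.1cm}

Suppose that $\alpha\in Aut(\Gamma)$ preserves every bi-ordering in a non-empty set $\mathcal{U}_S$. We must show that $\alpha$ is inner.

Let $K$ be given by Theorem B. Fix $i$ so large that $K\not\subset\Gamma_{(i)}$, and set
$$N=K\cap\Gamma_{(i)},\qquad Q=\Gamma/N.$$
The group $Q$ embeds in $\Gamma/K\times\Gamma/\Gamma_{(i)}$. Ordering this product lexicographically gives a bi-ordering on $Q$ for which the image of $S$ is positive. Moreover, the center of $K/N$ is a non-trivial Abelian normal subgroup of $Q$. Write $\bar\gamma$ for the image of $\gamma$ in $Q$.

Let $\mathcal{D}$ be the Malcev--Neumann division ring of real series on $Q$ with well-ordered support \cite{neumann}. It is ordered by the sign of the first coefficient, and multiplication by $Q$ preserves this order. Let $Z$ be the right $\mathcal{D}$-vector space of maps $\delta\colon\Gamma\to\mathcal{D}$ satisfying
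$$\delta(\gamma\gamma')=\delta(\gamma)+\bar\gamma\,\delta(\gamma').$$
Such a map is determined by its values on the generators, and each relator imposes one linear condition on these values. Hence $3\leq\dim Z<\infty$.

For $u\in N$, let $\iota(u)\in Z^*$ be the linear form $\delta\mapsto\delta(u)$. The dual $Z^*$ is a left $\mathcal{D}$-vector space, and for $u,u'\in N$ and $\gamma\in\Gamma$ we have
\begin{equation}
\label{iota}
\iota(uu')=\iota(u)+\iota(u'),\qquad\iota(\gamma u\gamma^{-1})=\bar\gamma\,\iota(u).
\end{equation}

\vspace{0.2cm}

\noindent{\bf Claim 1.} The span of $\iota(N)$ has dimension at least two.

\vspace{0.1cm}

It suffices to show that every $\delta\in Z$ vanishing on $N$ has the form $\gamma\mapsto(\bar\gamma-1)w$ with $w\in\mathcal{D}$, since these maps form a line in $Z$. Such a $\delta$ is defined on $Q$. Take a non-trivial element $a$ of an Abelian normal subgroup of $Q$. As $a-1$ is invertible, we may subtract a map of the above form so as to have $\delta(a)=0$.

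If $a'$ commutes with $a$, then $(a-1)\delta(a')=(a'-1)\delta(a)=0$, so $\delta(a')=0$. This applies to $a'=\bar\gamma a\bar\gamma^{-1}$, and gives
$$0=\delta(a')=(1-a')\,\delta(\gamma).$$
Hence $\delta=0$.

\vspace{0.3cm}

\noindent{\bf Claim 2.} One has $\alpha(N)=N$, and there is $d\in\mathcal{D}\setminus\{0\}$ such that $\iota(\alpha(u))=d\,\iota(u)$ for all $u\in N$.

\vspace{0.1cm}

Given $\delta\in Z$, let $N_\delta=\{u\in N:\delta(u)=0\}$. By (\ref{iota}), this subgroup is normal in $\Gamma$. Order $\Gamma$ first by $Q$, then by the sign of $\delta$ on $N$, and finally on $N_\delta$ by a fixed bi-ordering of $\Gamma$ or by its reverse. This gives two points of $\mathcal{U}_S$ that differ exactly on $N_\delta\setminus\{id\}$. Both are preserved by $\alpha$, so $\alpha(N_\delta)=N_\delta$. The case $\delta=0$ gives $\alpha(N)=N$.

It follows that the forms $\iota(u)$ and $\iota(\alpha(u))$ have the same kernel. Thus $\iota(\alpha(u))=d_u\,\iota(u)$ with $d_u\neq0$ whenever $\iota(u)\neq0$. If $\iota(u)$ and $\iota(u')$ are independent, then evaluating at $uu'$ gives $d_u=d_{uu'}=d_{u'}$. By Claim 1, $d_u$ does not depend on $u$.

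\vspace{0.3cm}

Take $u\in N$ with $\iota(u)\neq0$, and apply Claim 2 to $\gamma u\gamma^{-1}$. Using (\ref{iota}), we obtain
$$\overline{\alpha(\gamma)}\;d=d\;\bar\gamma\qquad\mbox{for all }\gamma\in\Gamma.$$
Let $\omega\in Q$ be the least element of the support of $d$. Since $Q$ is bi-ordered, comparing the least elements of the supports on both sides gives $\overline{\alpha(\gamma)}\,\omega=\omega\,\bar\gamma$. So $\alpha$ induces an inner automorphism of $Q$, and hence of $\Gamma/\Gamma_{(i)}$.

This holds for all large $i$. Therefore $\alpha$ preserves every conjugacy class of $\Gamma$, and so it is inner. The fixed set of a non-trivial element of $Out(\Gamma)$ is thus closed with empty interior. Since $Out(\Gamma)$ is countable, Baire's theorem completes the proof of Theorem C.

\begin{qs}
\label{final}
Can a non-Abelian limit group, or a non-elementary hyperbolic group, have an isolated bi-ordering? Section 2 applies to any countable bi-ordered group without a smallest non-trivial convex subgroup. The handle is essential only in Section 3, where (\ref{dom}) lets us solve the relation without meeting a fixed point. For a general relation we do not know how to pass through such points inside $\W$.
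\end{qs}

\end{document}
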